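\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Berman's bound on the partition function]{A short proof of Berman's bound on the partition function of a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman has estimated the partition function of his random point processes on a Fano manifold, at negative temperature and for a fixed number of points, in terms of the twisted Mabuchi functional. We give a proof involving only smooth, explicit metrics. It rests on Jensen's inequality, H\"ormander's $L^2$-estimate and the leading term of the Bergman kernel expansion. Weak geodesics, pluripotential theory and the Ding functional are not used. The normalizations in the statement are also corrected.
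\end{abstract}

\maketitle

\section{Introduction}

The existence of a K\"ahler-Einstein metric on a Fano manifold $X$ is governed by K-stability \cite{cds}. Berman has proposed a way of constructing the metric, by sampling many points on $X$ from a canonical Gibbs measure \cite{b18}. For this measure to exist, a certain integral, the partition function, has to be finite. In \cite{be} he showed that the partition function bounds the Mabuchi functional from below, with explicit error terms. As a consequence, a uniform version of the finiteness condition forces $X$ to be K\"ahler-Einstein. The purpose of this note is to give a simpler proof of that bound.

\subsection{Background on the partition function}

Let $X$ be a Fano manifold of dimension $n$. Fix a reference volume form $dV_X$ with positive Ricci curvature, and let $dV$ be any volume form. Both are taken to have total mass one. Let $k$ be a positive integer such that
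\[
N=N_k:=\dim H^0(X,-kK_X)
\]
is non-zero. Choose a basis $s_1,\dots,s_N$ which is orthonormal for the $L^2$-product defined by $dV_X$, and set $\det S^{(k)}(x_1,\dots,x_N):=\det(s_i(x_j))$. The \emph{partition function} at inverse temperature $-\gamma$ is
\[
\cZ_N(-\gamma):=\int_{X^N}\big\|\det S^{(k)}\big\|^{-2\gamma/k}\,dV^{\otimes N}\in\,]0,\infty],
\]
where the norm is the one that $dV$ induces on $-K_X$. Put
\[
\gamma(X):=\liminf_{k\to\infty}\ \sup\{\gamma>0:\ \cZ_{N_k}(-\gamma)<\infty\}.
\]
The manifold $X$ is \emph{uniformly Gibbs stable} if $\gamma(X)>1$.

Denote by $\cH$ the space of smooth positively curved metrics on $-K_X$, and by $\cM_{-\gamma}$ the twisted Mabuchi functional on $\cH$ (formula \eqref{eq:M}). Its critical points solve Aubin's equation $\operatorname{Ric}\omega=\gamma\omega+(1-\gamma)\operatorname{Ric}dV$.

\subsection{Main result}

\begin{thm}\label{thm:main}
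There is a constant $C>0$, depending only on $dV_X$, such that for all $dV$, all $\gamma>0$ and all $k$
\[
-\frac1N\log\cZ_N(-\gamma)-\frac{\gamma\log N!}{kN}
\le\frac{k+\gamma}{k+1}\inf_{\cH}\cM_{-\gamma c_k}
+\frac\gamma k\left(C+(\theta_\gamma+C)\log\Big\|\frac{dV}{dV_X}\Big\|_{L^\infty(X)}\right).
\]
Here $c_k:=(1-Ck^{-1})(k+1)/(k+\gamma)$, while $\theta_\gamma:=0$ for $\gamma\ge1$ and $\theta_\gamma:=1$ for $\gamma<1$.
\end{thm}

This is \cite[Thm 1.2]{be}. It differs in two respects from the statement printed in the arXiv version, to which all our references to \cite{be} are made.

First, the term with $N!$ and the condition on the mass of $dV$ do not appear there. The inequality is false without them (Section \ref{sec:norm}). The term with $N!$ also arises in the proof in \cite{be}, and it disappears if the Slater determinant is given its usual factor $1/\sqrt{N!}$.

Secondly, \cite{be} has $|1-\gamma|$ in place of $\theta_\gamma$. For $\gamma\ge1$ the bound above is thus at least as strong, and for $dV=dV_X$ there is no difference. In the remaining case it gives the printed bound with the unspecified constant in the error term raised from $C$ to $C+1$. One can also keep the coefficient $|1-\gamma|+C$, with the very same $C$ as in $c_k$, if the size of $\log(dV/dV_X)$ is measured by its oscillation (Section \ref{sec:small}). The proof in \cite{be}, too, uses a two-sided bound on this function. For $\gamma<1$ we do not claim that coefficient together with the one-sided norm.

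\begin{cor}[{\cite[Cor 1.3]{be}}]\label{cor:main}
We have $\gamma(X)\le\sup\{\gamma>0:\ \inf_\cH\cM_{-\gamma}>-\infty\}$. In particular, a uniformly Gibbs stable Fano manifold carries a unique K\"ahler-Einstein metric.
\end{cor}

\subsubsection{Outline of the proof}

Jensen's inequality is applied to the partition function and to the $L^2$-norm of $\det S^{(k)}$, with the same product measure. The determinant cancels from the sum of the two inequalities. What remains is a lower bound on a log-determinant functional $\cL_k$, which involves neither $\gamma$ nor $dV$, in terms of the Monge-Amp\`ere energy $\cE$.

To prove that bound we compare $\cL_k$ with $\cL_m$, for a second level $m$. Diagonalizing two Hermitian forms on $H^0(X,-mK_X)$ yields a path of metrics
\[
\chi_t=\frac1m\log\Big(\frac1{N_m}\sum_je^{-t\lambda_j}|\sigma_j|^2\Big).
\]
By H\"ormander's estimate $\cL_k$ is convex along this path, and its initial slope is controlled by $\sum\lambda_j$, that is, by $\cL_m$. Then $m$ is sent to infinity with $k$ fixed, and $\cL_m$ tends to $\cE$.

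\subsection{Comparison with earlier work}

In \cite{be} the partition function is first estimated by an approximate Ding functional, depending on $\gamma$ and $dV$. This is compared with the twisted Ding functional, after a $\gamma$-dependent perturbation of the metric, and the latter is compared with the Mabuchi functional by means of \cite{b13}. The middle step adapts an inequality of Berman and Freixas i Montplet \cite[formula 3.4]{bf}. It uses the existence of weak geodesics \cite{ch}, the fact that $\cE$ is affine along them, and the positivity of direct images \cite{bo1} for the resulting non-smooth families of metrics. A closely related estimate is \cite[Prop 4.2]{zh}. The approach of \cite{be} has since been adapted to manifolds with automorphisms in \cite{abs}. A coupled version of the theorem, with an error $O(k^{-1}\log k)$, is given in \cite{an}.

Several ingredients below are borrowed. The statement of Proposition \ref{prop:L} is essentially the inequality of \cite{bf}, and the idea of using a tangent line at the reference metric comes from there. Lemma \ref{lem:convex} and its proof are Berndtsson's \cite{bo1,bo2}, in the easy case of smooth data. The use of the Gram identity and the final absorption of the energy follow \cite{be}. Product measures were used for the asymptotic form of the theorem in \cite{b18}. The paths $\chi_t$ are the Bergman geodesics of \cite{ps,bo2}, where they are shown to converge to weak geodesics.

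What is new here is the observation that neither this convergence nor the limiting geodesic is needed: only the two end points and one explicit integral have to converge. In addition, removing $\gamma$ and $dV$ at the outset makes both Ding functionals and the perturbation unnecessary.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Setup}

A metric $\phi$ on $-K_X$ is identified with its local weights. Thus a section $s$ of $-kK_X$ has squared norm $|s|^2e^{-k\phi}$, and $e^{-\phi}$ is a volume form on $X$. We write
\[
dV_X=e^{-\psi},\qquad dV=e^fdV_X,
\]
so that $\psi\in\cH$ and $\sup f=\log\|dV/dV_X\|_{L^\infty(X)}$. Given $\phi\in\cH$, we always put $u:=\phi-\psi$. The probability measure $V^{-1}(dd^c\phi)^n$, where $V:=c_1(X)^n$, is denoted by $\MA(\phi)$. For two volume forms of mass one, $\Ent(\mu|\nu):=\int\log(\mu/\nu)\,\mu\ge0$.

\subsubsection{Energies}

Set $e_j:=V^{-1}\int_Xu\,(dd^c\phi)^j\wedge(dd^c\psi)^{n-j}$ and
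\[
\cE(\phi):=\int_0^1\!\!\int_Xu\MA(\psi+tu)\,dt=\frac{e_0+\dots+e_n}{n+1},
\qquad E(\phi):=\cE(\phi)-\int_Xu\MA(\phi).
\]
The number $E(\phi)$ is the pluricomplex energy of $\MA(\phi)$, also known as $(I-J)(\phi)$. For $\gamma\in\R$ the twisted Mabuchi functional is the free energy \cite{b13}
\begin{equation}\label{eq:M}
\cM_{-\gamma}(\phi):=\Ent(\mu|dV)-\gamma\Big(E(\phi)-\int_Xf\mu\Big),\qquad\mu=\MA(\phi).
\end{equation}
It is unchanged when a constant is added to $\phi$.\footnote{The formula displayed in \cite{be} enters the twist by $dV$ both in the energy and in the entropy. It is to be counted once, as in \eqref{eq:M}, so that $\cM_{-1}$ is the usual Mabuchi functional, independent of $dV$.}

\begin{lem}\label{lem:energy}
We have $E\ge0$. Moreover, there is a constant $c$, depending only on $\psi$, such that $-nE(\phi)-c\le\cE(\phi)\le0$ whenever $\sup u=0$.
\end{lem}

\begin{proof}
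Integration by parts gives $e_0\ge\dots\ge e_n$. Hence $E=\cE-e_n\ge0$ and $(n+1)\cE\ge e_0+ne_n$, that is, $\cE\ge e_0-nE$. If $\sup u=0$, then every $e_j\le0$. Also $e_0\ge-c$ by Green's formula, since the Laplacian of $u$ with respect to $dd^c\psi$ is at least $-n$.
\end{proof}

\subsubsection{The functional $\cL_k$}

Let $H_k(\phi)$ be the Hermitian form $\int_X|s|^2e^{-(k+1)\phi}$ on $H^0(X,-kK_X)$. We identify it with its matrix in the basis $(s_i)$, so that $H_k(\psi)$ is the identity. Define
\[
\cL_k(\phi):=-\frac{\log\det H_k(\phi)}{(k+1)N},\qquad
B_k(\phi):=\frac1N\sum_{i=1}^N|S_i|^2e^{-(k+1)\phi},
\]
where $(S_i)$ is any orthonormal basis for $H_k(\phi)$. The \emph{Bergman measure} $B_k(\phi)$ has mass one. For fixed $k$, both $\cL_k(\phi)$ and the density of $B_k(\phi)$ are continuous under uniform convergence of $\phi$. Since $(\log\det H)'=\tr(H^{-1}H')$, along a smooth path
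\begin{equation}\label{eq:dL}
\frac d{dt}\cL_k(\phi_t)=\int_X\dot\phi_t\,B_k(\phi_t).
\end{equation}

\subsubsection{Two classical results}

We view sections of $-kK_X$ as $(n,0)$-forms with values in $-(k+1)K_X$, and quote the following two facts. Both are recalled, in this setting, in \cite[Sections 2 and 4.1]{bo2}. Let $\phi\in\cH$.

\smallskip
\emph{H\"ormander's estimate} \cite{ho}. Let $\Pi$ be the orthogonal projection onto $H^0(X,-kK_X)$ for the norm $\|v\|^2=\int_X|v|^2e^{-(k+1)\phi}$. If $s$ is holomorphic and $g$ is a smooth function, then
\begin{equation}\label{eq:hor}
\|gs-\Pi(gs)\|^2\le\frac1{k+1}\int_X|\bar\partial g|_\phi^2\,|s|^2e^{-(k+1)\phi},
\end{equation}
where $|\cdot|_\phi$ is defined by the Hermitian matrix $(\partial^2\phi/\partial z_i\partial\bar z_j)$.

\smallskip
\emph{Bergman kernel asymptotics} \cite{ti90,ze}. Uniformly on $X$, with a constant depending on $\phi$,
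\begin{equation}\label{eq:berg}
B_m(\phi)=\big(1+O(m^{-1})\big)\MA(\phi),\qquad m\to\infty.
\end{equation}

\subsection{Two inequalities}

Denote the left hand side in Theorem \ref{thm:main} by
\[
z:=-\frac1N\log\cZ_N(-\gamma)-\frac{\gamma\log N!}{kN}.
\]
We may assume that $\cZ_N(-\gamma)$ is finite, since otherwise there is nothing to prove.

\begin{prop}\label{prop:Z}
For any $\phi\in\cH$ and any volume form $\mu$ of mass one,
\[
\frac k{k+1}\,z\le\frac{k+\gamma}{k+1}\Ent(\mu|dV)+\gamma\Big(\int_X(f+u)\mu-\cL_k(\phi)\Big).
\]
\end{prop}

\begin{proof}
Let $G$ be the squared norm of $\det S^{(k)}$ with respect to $\psi$. Then
\[
\cZ_N(-\gamma)=\int_{X^N}G^{-\gamma/k}\big(e^{-\gamma f}dV\big)^{\otimes N},\qquad
N!\det H_k(\phi)=\int_{X^N}G\,\big(e^{-(k+1)u-f}dV\big)^{\otimes N}.
\]
The first formula is the definition, and the second is the Gram identity, obtained by expanding the determinants. Write both integrals with respect to $\mu^{\otimes N}$ and apply Jensen's inequality to the logarithm. The number $\Lambda:=N^{-1}\int\log G\,\mu^{\otimes N}$ is finite, because $\det S^{(k)}$ is a non-zero holomorphic section, and we get
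\begin{align*}
\frac1N\log\cZ_N(-\gamma)&\ge-\frac\gamma k\Lambda-\gamma\int_Xf\mu-\Ent(\mu|dV),\\
\frac{\log N!}N-(k+1)\cL_k(\phi)&\ge\Lambda-\int_X\big((k+1)u+f\big)\mu-\Ent(\mu|dV).
\end{align*}
Add $\gamma/k$ times the second line to the first, and multiply by $-k/(k+1)$.
\end{proof}

The second inequality requires the following convexity property.

\begin{lem}\label{lem:convex}
Let $\chi_t$, $t\in\R$, be a smooth path in $\cH$ such that $\chi_{\operatorname{Re}\tau}(x)$ is locally plurisubharmonic in $(x,\tau)\in X\times\C$. Then $t\mapsto\cL_k(\chi_t)$ is convex.
\end{lem}

\begin{proof}
The positivity of the complex Hessian in $(x,\tau)$ means that $\ddot\chi\ge|\bar\partial\dot\chi|^2_\chi$. Put $p:=k+1$. Fix $t$, and express the forms $H=H_k(\chi_t)$ in a basis $(S_i)$ which is orthonormal at that time. This only changes $\log\det H$ by a constant. At time $t$,
\begin{align*}
(\log\det H)''=\tr H''-\tr(H'^2)
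&=\sum_i\Big(\int_X(p^2\dot\chi^2-p\ddot\chi)|S_i|^2e^{-p\chi}-p^2\|\Pi(\dot\chi S_i)\|^2\Big)\\
&=\sum_i\Big(p^2\|\dot\chi S_i-\Pi(\dot\chi S_i)\|^2-p\int_X\ddot\chi\,|S_i|^2e^{-p\chi}\Big).
\end{align*}
By \eqref{eq:hor}, each term of the last sum is non-positive.
\end{proof}

\begin{prop}\label{prop:L}
If $\phi\in\cH$ and $\phi\le\psi$, then
\[
\cL_k(\phi)\ge A_k\,\cE(\phi),\qquad A_k:=\max_X\frac{B_k(\psi)}{\MA(\psi)}.
\]
\end{prop}

\begin{proof}
Take $m$ so large that $-mK_X$ is very ample. Choose a basis $(\sigma_j)$ of $H^0(X,-mK_X)$ which is orthonormal for $H_m(\psi)$ and in which $H_m(\phi)$ is diagonal, with entries $e^{\lambda_j}$. Since $\phi\le\psi$, all $\lambda_j\ge0$. The path
\[
\chi_t:=\frac1m\log\Big(\frac1{N_m}\sum_je^{-t\lambda_j}|\sigma_j|^2\Big)
\]
lies in $\cH$. Lemma \ref{lem:convex} applies to it, since the functions $e^{-\tau\lambda_j/2}\sigma_j(x)$ are holomorphic in $(x,\tau)$. Moreover $\dot\chi_0\le0$, and
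\[
\int_X\dot\chi_0\,B_m(\psi)=-\frac1{mN_m}\sum_j\lambda_j\int_X|\sigma_j|^2e^{-(m+1)\psi}
=-\frac1{mN_m}\sum_j\lambda_j=\frac{m+1}m\,\cL_m(\phi).
\]
Convexity and \eqref{eq:dL} therefore give
\begin{equation}\label{eq:km}
\cL_k(\chi_1)-\cL_k(\chi_0)\ge\int_X\dot\chi_0\,B_k(\chi_0)
\ge\Big(\max_X\frac{B_k(\chi_0)}{B_m(\psi)}\Big)\frac{m+1}m\,\cL_m(\phi).
\end{equation}

Now let $m\to\infty$, keeping $k$ and $\phi$ fixed. By definition,
\[
e^{m(\chi_0-\psi)}e^{-\psi}=B_m(\psi),\qquad e^{m(\chi_1-\phi)}e^{-\phi}=B_m(\phi).
\]
So \eqref{eq:berg} shows that $\chi_0\to\psi$ and $\chi_1\to\phi$ uniformly. Hence the left hand side of \eqref{eq:km} tends to $\cL_k(\phi)$, and the maximum tends to $A_k$. Finally, by \eqref{eq:dL} and \eqref{eq:berg},
\[
\cL_m(\phi)=\int_0^1\!\!\int_Xu\,B_m(\psi+tu)\,dt\longrightarrow\int_0^1\!\!\int_Xu\MA(\psi+tu)\,dt=\cE(\phi).
\]
Here we use dominated convergence in $t$, the inner integrals being bounded by $\sup|u|$.
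\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

By \eqref{eq:berg} there is a constant $C_0>0$, depending only on $\psi$, such that $A_k\le1+C_0/k$ for all $k$. Set $C:=C_0\max\{n,c\}$. Take $\phi\in\cH$, normalized so that $\sup u=0$, and let $\mu=\MA(\phi)$. Proposition \ref{prop:L} and Lemma \ref{lem:energy} yield
\[
\cL_k(\phi)-\int_Xu\mu\ge E(\phi)+\frac{C_0}k\cE(\phi)\ge\Big(1-\frac Ck\Big)E(\phi)-\frac Ck.
\]
Inserting this in Proposition \ref{prop:Z} and comparing with \eqref{eq:M}, we obtain
\begin{equation}\label{eq:almost}
\frac k{k+1}\,z\le\frac{k+\gamma}{k+1}\cM_{-\gamma c_k}(\phi)+\frac{C\gamma}k\Big(1+\int_Xf\mu\Big)
\le\frac{k+\gamma}{k+1}\cM_{-\gamma c_k}(\phi)+\frac{C\gamma}k(1+\sup f).
\end{equation}

It remains to bound $z/(k+1)$. Proposition \ref{prop:Z} with $\phi=\psi$, applied first to $\mu=dV$ and then to $\mu=dV_X$, gives
\begin{equation}\label{eq:trivial}
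\frac z{k+1}\le\frac\gamma k\sup f,\qquad z\le(1-\gamma)\Ent(dV_X|dV).
\end{equation}
For $\gamma\ge1$ the second inequality shows that $z\le0$. Thus in all cases $z/(k+1)\le\theta_\gamma\gamma k^{-1}\sup f$. Adding this to \eqref{eq:almost} and taking the infimum over $\phi$ proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $0<\gamma<\gamma(X)$, the theorem shows that $\cM_{-\gamma c_k}$ is bounded from below for all large $k$. Since $c_k\to1$, the inequality follows. If $\gamma(X)>1$, then $\cM_{-1-\epsilon}$ is bounded from below for some $\epsilon>0$. By \eqref{eq:M} this means that $\cM_{-1}-\epsilon E$ is bounded from below, i.e.\ that the Mabuchi functional is coercive. This is known to imply the existence of a unique K\"ahler-Einstein metric \cite{ti97,b13}.
\end{proof}

\subsection{The case $\gamma\le1$}\label{sec:small}

In this range two variants of the theorem come at no extra cost. First, with $\mu=\MA(\phi)$,
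\[
\frac{k+\gamma}{k+1}\cM_{-\gamma c_k}(\phi)=\cM_{-\gamma(1-C/k)}(\phi)-\frac{1-\gamma}{k+1}\Ent(\mu|dV)\le\cM_{-\gamma(1-C/k)}(\phi).
\]
So the first term on the right in Theorem \ref{thm:main} can be replaced by $\inf_\cH\cM_{-\gamma(1-C/k)}$, as in \cite{be}.

Secondly, $\inf f\le0\le\sup f$, and the second inequality in \eqref{eq:trivial} gives $z/(k+1)\le-(1-\gamma)k^{-1}\inf f$. Average this and the first inequality in \eqref{eq:trivial}, with weights $\gamma$ and $1-\gamma$ respectively. The result is
\[
\frac z{k+1}\le\frac{\gamma(1-\gamma)}k(\sup f-\inf f).
\]
Hence, for every $\gamma>0$, the error term in Theorem \ref{thm:main} can also be taken to be
\[
\frac\gamma k\Big(C+\big(|1-\gamma|+C\big)(\sup f-\inf f)\Big).
\]

\section{The need for the normalizations}\label{sec:norm}

This section is not used in the proof. It explains the two normalizations that were added to the statement in \cite{be}.

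\subsection{The term with $N!$}

The Gram identity contributes $(kN)^{-1}\log N!$, which is of order $k^{-1}\log k$. This term is recorded as $(kN)^{-1}\log N$ in \cite[Prop 2.3]{be} and is not carried over to the theorem. The following example shows that an error of order $k^{-1}\log k$ is really present.

Let $X=\mathbb P^1$ and let $dV=dV_X$ be the round measure. Then $\MA(\psi)=dV$, so all the twisted Mabuchi functionals vanish at $\psi$. Without the term in question the theorem would give $-(\gamma N)^{-1}\log\cZ_N(-\gamma)\le C/k$. The partition function is finite for small $\gamma$, so letting $\gamma\to0$ we would get
\begin{equation}\label{eq:false}
\int_{X^N}\log\big\|\det S^{(k)}\big\|^2\,dV^{\otimes N}\le CN.
\end{equation}
With $d:=2k=N-1$, the monomials $\big(N\binom dj\big)^{1/2}w^j$ form an orthonormal basis, and
\[
\big\|\det S^{(k)}\big\|^2=N^N\prod_{j=0}^d\binom dj\prod_{i<l}\frac{|w_i-w_l|^2}{(1+|w_i|^2)(1+|w_l|^2)}.
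\]
Each factor in the last product is uniformly distributed on $[0,1]$, so its logarithm has mean $-1$. By Stirling's formula, $\sum_j\log\binom dj=\frac12d^2-\frac12d\log d+O(d)$. The left hand side of \eqref{eq:false} therefore equals
\[
N\log N+\sum_j\log\binom dj-\binom N2=\frac12N\log N+O(N),
\]
which contradicts \eqref{eq:false} for large $k$.

\subsection{The mass of $dV$}

Consider the inequality of Theorem \ref{thm:main} with the coefficient $|1-\gamma|+C$ of \cite{be}. If $dV$ is replaced by $e^adV$, the right hand side minus the left hand side changes by
\[
a\Big(\frac{1-\gamma}{k+1}+\frac{\gamma|1-\gamma|}k\Big).
\]
For $\gamma\ne1$ this is a positive multiple of $a$. Increasing the mass thus only weakens the inequality, while the inequality fails as $a\to-\infty$ whenever the partition function is finite. The mass of $dV_X$ is less important: our proof of the bound with $\theta_\gamma$ replaced by $1$ does not use it.

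\end{document}
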